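\documentclass[reprint,amsmath,amssymb,aps,onecolumn,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bT}{\overline T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Correlation dimension and dynamical extremal index for Collet--Eckmann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the extreme value law for the closest approach of $q\ge2$ independent trajectories of a Collet--Eckmann unimodal map of any critical order, and we compute all its parameters. For two trajectories of almost every chaotic logistic map: i) the correlation integral is asymptotic to $\kappa r\log(1/r)$, with an explicit $\kappa$; ii) the dynamical extremal index equals $\max_j w_j/\sum_j w_j$, where the $w_j$ are the inverse derivatives along the critical orbit; iii) the metric entropy equals the exponential decay rate of the distribution of cluster sizes. On a set of parameters of positive measure the index is arbitrarily close to $3/4$, while its usual estimate from the Lyapunov exponent is at most $1/2$. The proofs need no condition on the recurrence of the critical point.
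\end{abstract}

\maketitle

\section{Lead Paragraph}

\textbf{Two independent trajectories of a chaotic system sometimes come very close and then travel together for a while. The statistics of these encounters are used to estimate the dimension and the instability of attractors, but the formulas behind this practice were proved for uniformly expanding maps. Here we obtain the exact statistics for smooth maps with a fold, including almost every chaotic logistic map. The closest encounters are produced by the fold, so their mean duration is fixed by a single trajectory, that of the critical point. The entropy can still be recovered exactly, from the frequency of unusually long encounters.}

\section{Introduction}

The correlation integral of Grassberger and Procaccia \cite{GP} is the probability that two independent points of an attractor lie within distance $r$. Faranda and Vaienti \cite{FV} proposed to read its exponent $D_2$ from the maxima of $-\log \mathrm d(T^kx,T^ky)$, which should follow a Gumbel law of scale $1/D_2$. They called the extremal index of this law the \emph{dynamical extremal index} (DEI). For piecewise expanding interval maps with invariant density $h$ they gave, following \cite{FGGV},
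\begin{equation}\label{old}
\theta=1-\frac{\int h^2/|T'|\,dx}{\int h^2\,dx}.
\end{equation}
When the derivative or the density is nearly constant, they deduced that $\theta$ is approximately equal to, or bounded by, $1-e^{-\Lambda}$, where $\Lambda$ is the Lyapunov exponent. They also found that this estimate is too small for the non-uniformly hyperbolic H\'enon map.

The rigorous theory goes back to Coelho and Collet \cite{CC}, who treated expanding circle maps. It has been extended to $q$ trajectories \cite{CFMVY}, to observations \cite{Caby}, to the statistics of the number of visits \cite{HV}, and recently to trajectories of different maps \cite{ACFP}. In these works the index of the diagonal is computed for uniformly expanding maps with bounded densities. For maps with a critical point, limit laws are known for one trajectory approaching a typical or a periodic point \cite{Collet,FFT}. The diagonal is a harder target, because it meets all the singularities of $h$ at once. For a typical chaotic logistic map these are dense in the attractor, and $h\notin L^2$, so that (\ref{old}) has no meaning.

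In this paper we solve the problem for Collet--Eckmann maps. Let $c$ be the critical point, $\ell$ its order, and $w_j=|(T^{j-1})'(Tc)|^{-1}$. We obtain the exact asymptotics of the correlation integral of $q$ points (Theorem~\ref{thC}), and the compound Poisson and Gumbel laws with a formula for the DEI (Theorem~\ref{thE}). If the critical orbit is infinite and $q\ge\ell/(\ell-1)$, the formula is
\begin{equation}\label{new}
\theta=\frac{\max_{j\ge1}w_j^{q/\ell}}{\sum_{j\ge1}w_j^{q/\ell}}.
\end{equation}
For almost every chaotic logistic map we then replace the approximate relation of \cite{FV} between clustering and entropy by an identity (Corollary~\ref{cor}). To our knowledge these are the first proofs of the law of \cite{FV}, and the first exact values of the DEI, for a non-uniformly expanding class of smooth maps.

Some ingredients have precedents. Upper bounds for $h$ in terms of the critical orbit are due to Nowicki and van Strien \cite{NvS}, Young \cite{Young} and Nowicki \cite{N}. Expansions of $h$ into spikes were given by Ruelle \cite{Ruelle} for Misiurewicz maps and by Baladi and Smania \cite{BS} under a slow recurrence condition. We derive the version we need, since the control of short returns requires a localized form of the argument. The logarithmic correction for the map $4x(1-x)$ is classical \cite{GP}, and the transition in the generalized dimensions of unimodal maps is discussed in \cite{OWY,CG}. An expression of the form (\ref{new}) is known for moving averages of heavy-tailed random variables \cite{DR}. The next section contains the theory, and the following one applies it to the logistic family and other examples.

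\section{Theoretical Results}

\subsection{The class of maps and the observable}

Let $I=[0,1]$ and let $T:I\to I$ be a $C^1$ map with $T(0)=T(1)=0$, $T'(0)>1$ and a single critical point $c\in(0,1)$. We assume that $T$ is $C^3$ with negative Schwarzian derivative away from $c$. Near $c$ we require $T(x)=T(c)-|\phi(x)|^\ell$, where $\ell>1$ and $\phi$ is a $C^3$ diffeomorphism with $\phi(c)=0$. For $j\ge1$ we put
$$
c_j=T^jc,\qquad w_j=|(T^{j-1})'(c_1)|^{-1},\qquad v_j=w_j^{1/\ell},\qquad \beta=1-1/\ell,\qquad \sigma_j(x)=|x-c_j|^{-\beta}.
$$
The map $T^j$ folds a small punctured neighborhood of $c$ into an open half-line with endpoint $c_j$, which we call $O_j$. We assume the \emph{Collet--Eckmann condition}: $w_j\le C\rho^j$ for some $\rho<1$. In particular $c$ is not periodic. The letters $C,\gamma$ denote positive constants that depend only on $T$ and $q$ and may change from line to line. Lebesgue measure is written $|\cdot|$.

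We use two known properties of these maps, increasing $\rho<1$ if necessary.
\begin{itemize}
\item[(A)] There is a unique absolutely continuous invariant probability $\mu=h\,dx$. Its support is a cycle of $p\ge1$ intervals $I_i$, $i\in\mathbb Z/p$, with disjoint interiors and endpoints $c_1,\dots,c_{2p}$. With $\mu_i=p\mu|_{I_i}$, for $f$ Lipschitz and $W$ bounded,
$$
\Big|\int f\cdot W\circ T^n\,d\mu_i-\int f\,d\mu_i\int W\,d\mu_{i+n}\Big|\le C\rho^n\,\mathrm{Lip}(f)\sup|W|.
$$
See \cite{KN,Young,BLvS,RL}.
\item[(B)] Every \emph{lap} of $T^n$, that is, every maximal interval of monotonicity, has length at most $C\rho^n$ \cite{NS}.
\end{itemize}
We suppose that the $I_i$ are pairwise disjoint. This is automatic if $p=1$ or if the critical orbit is infinite.

Fix an integer $q\ge2$. On $I^q$ let $\bT=T\times\dots\times T$ and $\PP=\mu^q$. As in \cite{FV,CFMVY} we take
$$
\Delta(\mathbf x)=\max_{i}|x_i-x_1|,\qquad \mathcal M_n=\max_{0\le k<n}\big(-\log\Delta\circ\bT^k\big),\qquad S_r=\{\Delta\le r\}.
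$$
The correlation integral is $\mathcal C_q(r)=\PP(S_r)=\int\mu(B(x,r))^{q-1}d\mu(x)$, and the generalized dimension is $D_q=\lim_{r\to0}\log\mathcal C_q(r)/((q-1)\log r)$.

\subsection{The invariant density along the critical orbit}\label{sD}

Since $|T'(x)|$ is comparable to $|x-c|^{\ell-1}$ and $w_{j+1}=w_j/|T'(c_j)|$, we have $v_j\sigma_j(c)\le Cv_{j+1}$. Moreover $w_j\ge(\max|T'|)^{-j}$ and $w_{j+1}\le C$, so $|c_j-c|<\delta$ forces $j\ge\gamma\log(1/\delta)-C$. Summing a geometric series gives
\begin{equation}\label{E1}
\sum_{j:\,|c-c_j|<\delta}v_j\sigma_j(c)\le C\delta^\gamma.
\end{equation}
For any interval $J$ we have $\int_J\sigma_j\le C|J|^{1/\ell}$. Separating the cases $|c-c_j|\ge2\eps$ and $|c-c_j|<2\eps$, we find $\int_{B(c,\eps)}\sigma_j\le C\eps\sigma_j(c)$. Hence
\begin{equation}\label{E2}
\int_{B(c,\eps)}\ \sum_{j:\,|x-c_j|<\delta}v_j\sigma_j(x)\,dx\le C\eps\delta^\gamma\qquad(0<\eps\le\delta).
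\end{equation}

A \emph{branch} of order $n$ is the inverse $g$ of $T^n$ restricted to the interior of a lap. Its domain is an open interval $D_g$. The image of Lebesgue measure under $T^n$ has density $h_n(x)=\sum_{g:\,x\in D_g}|g'(x)|$. Because the Schwarzian derivative of $T$ is negative, $|g'|^{-1/2}$ is concave. Therefore $|g'|$ is convex, and for $u_0,u_1\in\overline{D_g}$ and $0\le t<1$,
\begin{equation}\label{K}
|g'(u_0+t(u_1-u_0))|\le(1-t)^{-2}|g'(u_0)|.
\end{equation}
In particular, if $B(u_0,\delta)\subset D_g$ and $|u-u_0|\le\delta/2$, then $|g'(u)/g'(u_0)|$ lies in $[1/4,4]$ and equals $1+O(|u-u_0|/\delta)$.

Let $n\ge1$ and $x\in D_g$. Call $d_g(x)$ the distance from $x$ to the nearest endpoint of $D_g$ (the left one in case of a tie), and let $y$ be the corresponding endpoint of the lap. If $y\in\{0,1\}$, we say that $g$ has \emph{type} $0$ at $x$. Otherwise $T^{n-j}y=c$ for a unique $j\in\{1,\dots,n\}$, and we say that $g$ has type $j$ at $x$. In that case $d_g(x)=|x-c_j|$ and $x\in O_j$. We write $h_n=\sum_{j\ge0}h_{n,j}$ according to type.

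At most two branches have type $0$, and (\ref{K}) gives $h_{n,0}\le CT'(0)^{-n}$. From now on $\delta<\min(c,1-c)/4$. Then a branch with $d_g(x)<2\delta$ at a point $x\in B(c,\delta)$ cannot have type $0$.

For a Borel set $E$ put
$$
\Gamma_m(E)=\sup_{\eps>0}\eps^{-1}|E\cap T^{-m}B(c,\eps)|.
$$
Consider any collection of branches of order $n$, defined at $x$, whose images lie in $E$. We claim that the sums over this collection satisfy
\begin{equation}\label{basic}
\sum_{d_g(x)\ge\delta}|g'(x)|\le\frac{|E|}{2\delta},\qquad\qquad
\sum_{g\text{ of type }j}|g'(x)|\le C\,\Gamma_{n-j}(E)\,v_j\sigma_j(x)\quad(1\le j\le n).
\end{equation}
By convexity, $|g'(x)|\le|g(B(x,t))|/(2t)$ for $t\le d_g(x)$. Distinct branches have disjoint images, so the first inequality follows.

For the second, let $d=|x-c_j|$. The map $T^{n-j+1}\circ g$ is the restriction of a branch of order $j-1$. It sends $c_j$ to $c_1$ with derivative $\pm w_j$, and it is defined on an interval of length $2d$ issuing from $c_j$. By (\ref{K}), its derivative is at most $16w_j$ in modulus on the first three quarters of that interval. It therefore maps $B(x,d/2)$ into $B(c_1,24w_jd)$, and
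$$
g(B(x,d/2))\subset E\cap T^{-(n-j)}B(c,Cv_jd^{1/\ell}).
$$
Summing the lengths of these disjoint intervals and dividing by $d$ proves the claim.

Take $E=I$ in (\ref{basic}) and integrate over $B(c,\eps)$ with $\eps\le\delta$. By (\ref{E2}),
$$
\eps^{-1}|T^{-n}B(c,\eps)|\le\delta^{-1}+C\delta^\gamma\max_{m<n}\Gamma_m(I).
$$
For $\eps>\delta$ the same bound is trivial. Fixing $\delta$ with $C\delta^\gamma\le1/2$, we get $\Gamma_n(I)\le2/\delta$ by induction. We have thus recovered the estimates of \cite{NvS,N} in the form
\begin{equation}\label{dom}
\Gamma_n(I)\le C,\qquad h_{n,j}\le Cv_j\sigma_j\quad(j\ge1),\qquad |T^{-n}J|\le C|J|^{1/\ell}\quad(J\text{ an interval}).
\end{equation}
By (\ref{E1}), $h_n(c)$ is also bounded.

\begin{proposition}\label{prD}
The limit $h_c=\lim_{\eps\to0}\mu(B(c,\eps))/(2\eps)$ exists and is positive. Let $a=2h_c/(\ell|\phi'(c)|)$. Then $h=\sum_{j\ge1}h^{(j)}$, where $0\le h^{(j)}\le Cv_j\sigma_j\one_{O_j}$ and, outside a null set, $h^{(j)}(x)/\sigma_j(x)\to av_j$ as $x\to c_j$ in $O_j$.
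\end{proposition}

\emph{Proof.} By (\ref{dom}) there is a sequence of integers $N$ along which each average $N^{-1}\sum_{n\le N}h_{n,j}$, $j\ge1$, converges weakly in $L^1$ to a function $h^{(j)}$. We may also assume that $N^{-1}\sum_{n\le N}h_n(c)$ converges to a number, which we call $h_c$. The $h^{(j)}$ satisfy the stated upper bound. Since $\sum v_j<\infty$ and $h_{n,0}\to0$, the averages of $h_n$ converge weakly to $\sum_jh^{(j)}$. This limit is an invariant probability density, so it equals $h$.

Call a branch \emph{large} if its domain contains $B(c,\delta)$. By (\ref{dom}) and (\ref{E1}), the other branches contribute $O(\delta^\gamma)$ to $h_m(c)$. Hence (\ref{K}) gives, uniformly in the order $m$,
\begin{equation}\label{large}
\sum_{g\text{ large}}|g'(u)|=h_m(c)+O\big(|u-c|/\delta+\delta^\gamma\big)\qquad(|u-c|\le\delta/2).
\end{equation}
A branch defined at such a point $u$ that is not large has $d_g(u)<2\delta$. By (\ref{E2}) these branches contribute $O(\eps\delta^\gamma)$ to $\int_{B(c,\eps)}h_m$ when $\eps\le\delta/2$. Averaging over $m$, we get $\mu(B(c,\eps))/(2\eps)=h_c+O(\eps/\delta+\delta^\gamma)$. This identifies $h_c$ with the limit in the statement.

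Now fix $j$, and let $\chi_\pm$ be the two branches of order $j$ whose laps end at $c$. For $x\in O_j$ near $c_j$, put $u_\pm=\chi_\pm(x)$ and $u'_\pm=\chi_\pm(2x-c_j)$. The local form of $T$ gives, as $x\to c_j$,
$$
|\chi_\pm'(x)|\sim\frac{v_j\sigma_j(x)}{\ell|\phi'(c)|},\qquad\frac{|u_\pm-c|}{|u'_\pm-c|}\to2^{-1/\ell}.
$$
Apart from ties, which concern countably many $x$, the branches of order $n$ and type $j$ at $x$ are exactly the maps $g\circ\chi_\pm$, where $g$ has order $n-j$ and $D_g$ contains the open interval between $c$ and $u'_\pm$. Such a $g$ is defined at $c$, because the endpoints of $D_g$ lie in $\{0,1,c_1,c_2,\dots\}$.

When $x$ is close to $c_j$, every large $g$ occurs. Each of the others satisfies $|g'(u_\pm)|\le C|g'(c)|$ by (\ref{K}), so together they contribute $O(\delta^\gamma)$. Using (\ref{large}) and then letting $\delta\to0$, we obtain
$$
\sup_{n\ge j}\Big|\frac{h_{n,j}(x)}{\sigma_j(x)}-\frac{2v_j\,h_{n-j}(c)}{\ell|\phi'(c)|}\Big|\longrightarrow0\qquad(x\to c_j\text{ in }O_j).
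$$
Averaging over $n$ gives the asymptotics of $h^{(j)}$.

It remains to show that $h_c>0$. By (B) there is a finite $\delta/2$-dense set $Z$ of preimages of $c$. If $d_g(x)\ge\delta$, then $|g'(x)|\le4|g'(z)|$ for the nearest $z\in Z$. By (\ref{dom}), the other branches carry a total mass of at most $C\delta^{1/\ell}+CT'(0)^{-n}$. As $\int h_n=1$, a small $\delta$ gives $\sum_{z\in Z}h_n(z)\ge1/8$ for all large $n$. If $T^kz=c$, then $(T^k)'(z)\ne0$ and $h_{n+k}(c)\ge h_n(z)/|(T^k)'(z)|$. The averages of $h_n(c)$ are therefore bounded away from zero. \hfill$\square$

\subsection{The correlation integral and the generalized dimensions}

There are three regimes, according to the integrability of $\sigma_j^q$. Put $\alpha=\min(q-1,q/\ell)$ and, for $r\le1/2$,
$$
\omega(r)=\begin{cases}r^{q-1}&\text{if }q\beta<1,\\ r^{q-1}\log(1/r)&\text{if }q\beta=1,\\ r^{q/\ell}&\text{if }q\beta>1.\end{cases}
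$$
In each case $\omega(tr)/\omega(r)\to t^\alpha$ as $r\to0$. If $q\beta\ge1$, then $\alpha=q/\ell$.

We define a measure $\nu$ on $I$ that describes where close encounters take place. If $q\beta<1$, then $h\in L^q$ by Proposition~\ref{prD}, and we set $d\nu=2^{q-1}h^q\,dx$. If $q\beta\ge1$, we attach to each point $z$ of the set $\{c_j\}$ the profile
$$
P_z(y)=\sum_{j:\,c_j=z}av_j\,|y|^{-\beta}\one_{O_j}(z+y),\qquad y\in\mathbb R.
$$
It has the form $A_\pm(z)|y|^{-\beta}$ for $\pm y>0$. We then set $\nu=\sum_zb(z)\delta_z$, where
$$
b(z)=2^{q-1}\big(A_+(z)^q+A_-(z)^q\big)\ \ \text{if }q\beta=1,\qquad
b(z)=\int_{\mathbb R}P_z(y)\Big(\int_{y-1}^{y+1}P_z\Big)^{q-1}dy\ \ \text{if }q\beta>1.
$$
Since $b(z)\le C(A_+(z)+A_-(z))^q$, the mass $\kappa=\nu(I)$ is finite. It is positive because $a>0$. We write $\bar\nu=\nu/\kappa$. When the $c_j$ are distinct, $b(c_j)$ is a fixed multiple of $v_j^q$, so that
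\begin{equation}\label{atoms}
\bar\nu(\{c_j\})=\frac{w_j^\alpha}{\sum_iw_i^\alpha}\qquad(q\beta\ge1,\ \text{infinite critical orbit}).
\end{equation}

\begin{theorem}\label{thC}
For every continuous $f$ on $I$, we have $\omega(r)^{-1}\int_{S_r}f(x_1)\,d\PP\to\int f\,d\nu$ as $r\to0$. In particular $\mathcal C_q(r)\sim\kappa\,\omega(r)$ and $D_q=\alpha/(q-1)$.
\end{theorem}

\emph{Proof.} We extend functions on $I$ by zero and introduce the norm
$$
\|f\|_r=\Big[\sum_{i\in\mathbb Z}\Big(\int_{(i-1)r}^{(i+2)r}|f|\Big)^q\Big]^{1/q}.
$$
If $\mathbf x\in S_r$ and $x_1\in[ir,(i+1)r]$, all coordinates lie in $[(i-1)r,(i+2)r]$. H\"older's inequality and a direct computation give, in all three regimes and uniformly in $j$,
\begin{equation}\label{norm}
\int_{S_r}\prod_{i=1}^q|f_i(x_i)|\,d\mathbf x\le\prod_{i=1}^q\|f_i\|_r,\qquad
\|\sigma_j\|_r^q\le Cr^{q/\ell}\sum_{1\le i\le1/r}i^{-q\beta}\le C\omega(r).
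\end{equation}
In particular $\|h\|_r^q\le C\omega(r)$.

If $q\beta<1$, then $\mu(B(\cdot,r))/(2r)\to h$ in $L^q$, and the result follows from H\"older's inequality.

Suppose $q\beta\ge1$. Then $\|1\|_r^q\le Cr^{q-1}=o(\omega(r))$, so bounded functions are negligible. Fix $N$ and choose neighborhoods $V_z$ of the points $z\in\{c_1,\dots,c_N\}$, intervals with disjoint closures. Let $h^*(x)=\sum_z\one_{V_z}(x)P_z(x-z)$.

For $j\le N$ and any $\eps>0$, Proposition~\ref{prD} bounds $|h^{(j)}-av_j\sigma_j\one_{O_j\cap V_{c_j}}|$ by $\eps\sigma_j$ plus a constant. For $j>N$, the corresponding terms of $h$ and $h^*$ are at most $Cv_j\sigma_j$. Therefore
$$
\limsup_{r\to0}\omega(r)^{-1/q}\|h-h^*\|_r\le C\sum_{j>N}v_j.
$$
By (\ref{norm}), replacing the $q$ factors $h$ by $h^*$ changes the normalized integral by at most $C\sup|f|\sum_{j>N}v_j+o(1)$.

After this replacement, and for small $r$, all coordinates lie in the same $V_z$. The substitution $x_i=z+ry_i$ turns the contribution of $V_z$ into
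$$
r^{q/\ell}\int f(z+ry_1)\prod_iP_z(y_i)\,d\mathbf y,
$$
taken over $\Delta(\mathbf y)\le1$ and $y_i\in(V_z-z)/r$. The function $P_z(y)(\int_{y-1}^{y+1}P_z)^{q-1}$ is locally integrable, and it equals $(2^{q-1}A_\pm^q+o(1))|y|^{-q\beta}$ as $y\to\pm\infty$.

If $q\beta>1$, dominated convergence shows that the contribution is $(f(z)b(z)+o(1))\omega(r)$. If $q\beta=1$ we get the same expression. Indeed, for any fixed small $\eps$, the range $|y_1|\le\eps/r$ has weight $(b(z)+o(1))\log(1/r)$ and the remaining range has bounded weight. Letting $N\to\infty$ ends the proof. \hfill$\square$

\subsection{Short returns to the diagonal}

The main dynamical step is the following estimate, valid for all $k\ge1$ and $r\le1/2$:
\begin{equation}\label{short}
\PP(S_r\cap\bT^{-k}S_r)\le C\big(e^{-\gamma k}+r^\gamma\big)\,\omega(r).
\end{equation}
To prove it, we show that the mass coming from a short interval carries only a small part of the spikes of $h$.

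For an interval $J$, let $J^{(i)}$ be its neighborhood in $I$ of radius $C\rho^i$, with the constant of (B). The map $T^m$ sends each lap of $T^{m+i}$ into a lap of $T^i$. Consequently, \emph{if $g$ has order $m+i$ and $T^mg(x)\in J$, the whole image of $g$ lies in $T^{-m}J^{(i)}$.}

We first show that, for $m\ge0$ and $i\ge1$,
\begin{equation}\label{loc}
\Gamma_{m+i}(T^{-m}J)\le C(|J|+\rho^i)^\gamma.
\end{equation}
Put $t=|J|+\rho^i$ and $\delta=t^{1/(2\ell)}$. By (\ref{dom}) we may assume that $t$ is small. We have
$$
|T^{-m}J\cap T^{-(m+i)}B(c,\eps)|=\int_{B(c,\eps)}\ \sum_{g:\,T^mg(x)\in J}|g'(x)|\,dx.
$$
Let $\eps\le\delta$. By (\ref{basic}) and (\ref{dom}), the branches with $d_g(x)\ge\delta$ contribute at most $\eps|T^{-m}J^{(i)}|/\delta\le C\eps t^{1/\ell}/\delta$. By (\ref{dom}) and (\ref{E2}), the others contribute at most $C\eps\delta^\gamma$. If $\eps>\delta$, the left side is at most $|T^{-m}J|\le C\eps t^{1/\ell}/\delta$. This proves (\ref{loc}).

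Now let $|J|\le2r$, and consider the branches of order $m+k$ with $T^mg(x)\in J$. For types $1\le j\le k/2$ we apply (\ref{basic}) with $E=T^{-m}J^{(k)}$, and then (\ref{loc}) with $i=k-j$. For types $j>k/2$ we use (\ref{dom}). The sum of $|g'(x)|$ over these branches is then at most $H(x)+CT'(0)^{-m}$, where
$$
H=C(r+\rho^{k/2})^\gamma\sum_{1\le j\le k/2}v_j\sigma_j+C\sum_{j>k/2}v_j\sigma_j.
$$
The function $H$ depends neither on $m$ nor on the position of $J$. Integrating over a Borel set $B$ gives $\int_{J\cap T^{-k}B}h_m\le\int_BH+CT'(0)^{-m}$. Averaging over $m$, we obtain
$$
\mu(J\cap T^{-k}B)\le\int_BH.
$$
By (\ref{norm}) and the exponential decay of $v_j$, we also have $\|H\|_r\le C(e^{-\gamma k}+r^\gamma)\omega(r)^{1/q}$. Finally, the invariance of $\mu$ gives
\begin{align*}
\PP(S_r\cap\bT^{-k}S_r)&=\int\mu\big(B(x,r)\cap T^{-k}B(T^kx,r)\big)^{q-1}d\mu(x)\\
&\le\int\Big(\int_{B(T^kx,r)}H\Big)^{q-1}d\mu(x)=\int\Big(\int_{B(x,r)}H\Big)^{q-1}h(x)\,dx\le\|h\|_r\|H\|_r^{q-1},
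\end{align*}
and (\ref{short}) follows.

\subsection{The limit law and the dynamical extremal index}

Let $X_k=\one_{S_r}\circ\bT^k$, and let $\mathcal N_n=X_0+\dots+X_{n-1}$ be the number of close encounters before time $n$. We first determine what follows one encounter.

Let $\xi$ have law $\bar\nu$, and let $U$ be independent of $\xi$ and uniform on $[0,1]$. Applying Theorem~\ref{thC} at the radii $tr$, $0<t\le1$, shows that under $\PP(\,\cdot\,|S_r)$ the pair $(x_1,\Delta/r)$ converges in law to $(\xi,U^{1/\alpha})$. Since $T^k$ is $C^1$, we have $\Delta\circ\bT^k=|(T^k)'(x_1)|\,\Delta+o(r)$ uniformly on $S_r$. The variable $U|(T^k)'(\xi)|^\alpha$ has no atom at $1$. Hence, for each $K$ and conditionally on $X_0=1$,
\begin{equation}\label{tail}
(X_k)_{1\le k\le K}\ \text{ converges in law to }\ \big(\one\{U|(T^k)'(\xi)|^\alpha\le1\}\big)_{1\le k\le K}.
\end{equation}
By (\ref{short}), the $k$-th limiting event has probability at most $Ce^{-\gamma k}$. The variable
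$$
R=\#\{k\ge1:\ U|(T^k)'(\xi)|^\alpha\le1\}
$$
is therefore finite almost surely. As in \cite{HV}, we describe clusters through the numbers $\lambda_N=\mathrm{Prob}(R=N-1)$, $N\ge1$. We put
\begin{equation}\label{theta}
\theta=\lambda_1=\int\Big(1-\sup_{k\ge1}|(T^k)'(x)|^{-\alpha}\Big)_+d\bar\nu(x),\qquad\pi_N=\frac{\lambda_N-\lambda_{N+1}}{\theta}.
\end{equation}

\begin{theorem}\label{thE}
We have $\theta>0$, and $(\pi_N)_{N\ge1}$ is a probability distribution. Let $r=r_n=e^{-u_n}$ satisfy $n\,\mathcal C_q(r_n)\to\tau\in(0,\infty)$. If $p=1$, then $\mathcal N_n$ converges in law to a compound Poisson variable with intensity $\theta\tau$ and cluster size distribution $\pi$, and
$$
\PP(\mathcal M_n\le u_n)\to e^{-\theta\tau}.
$$
For general $p$, the same holds with $p^{q-1}\tau$ in place of $\tau$, conditionally on all points starting in the same interval $I_i$. Without conditioning,
\begin{equation}\label{law}
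\PP(\mathcal M_n\le u_n)\to1-p^{1-q}+p^{1-q}\exp(-p^{q-1}\theta\tau).
\end{equation}
If $q\ge\ell/(\ell-1)$ and the critical orbit is infinite, let $w_1^*\ge w_2^*\ge\cdots$ be the decreasing rearrangement of $(w_j)$. Then $\theta$ is given by (\ref{new}), and
\begin{equation}\label{cluster}
\sum_{i\ge N}\pi_i=(w_N^*/w_1^*)^{q/\ell}.
\end{equation}
\end{theorem}

\emph{Proof.} The event that all points start in the same interval has probability $p^{1-q}$. Outside it, $\Delta\circ\bT^k$ stays bounded below and no encounter occurs for small $r$. We therefore work with the conditional measure $\PP^*=p^{-1}\sum_i\mu_i^q$, which is invariant. For small $r$ we have $t_r:=\PP^*(S_r)=p^{q-1}\mathcal C_q(r)$, and $\PP^*(\,\cdot\,|S_r)=\PP(\,\cdot\,|S_r)$.

We use a one-step recursion of the kind found in \cite{HSV,Collet}. Fix $\zeta\in[0,1)$, with $0^0=1$, and put $F_n=\EE^*\zeta^{\mathcal N_n}$ at a fixed radius $r$. By stationarity,
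\begin{equation}\label{rec}
F_n-F_{n+1}=(1-\zeta)\,\EE^*\big[X_0\,\zeta^{X_1+\dots+X_n}\big]\in[0,t_r].
\end{equation}
Fix $K$, let $G=\lceil\log^2(1/r)\rceil>K$, and take $n\ge G$. Put $Y=X_0\zeta^{X_1+\dots+X_K}$ and $W=\zeta^{\mathcal N_{n+1-G}}$. By (\ref{short}),
$$
\big|\EE^*[X_0\zeta^{X_1+\dots+X_n}]-\EE^*[Y\cdot W\circ\bT^G]\big|\le\sum_{K<k<G}\EE^*[X_0X_k]\le Ct_r\big(e^{-\gamma K}+Gr^\gamma\big).
$$

Write $Y=X_0\prod_{k=1}^K(1-(1-\zeta)X_k)$. In each factor, replace $\one_{S_r}$ by the function of $\Delta$ that decreases linearly from $1$ at $r$ to $0$ at $r+r^2$. This gives a function $\widetilde Y$ with $\mathrm{Lip}(\widetilde Y)\le C_Kr^{-2}$. By Theorem~\ref{thC},
$$
\EE^*|Y-\widetilde Y|\le(K+1)(t_{r+r^2}-t_r)=o(t_r).
$$
Applying (A) to one coordinate at a time, we get
$$
\int\widetilde Y\cdot W\circ\bT^G\,d\mu_i^q=\int\widetilde Y\,d\mu_i^q\int W\,d\mu_{i+G}^q+O(C_Kr^{-2}\rho^G).
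$$
The error is $o(t_r)$, since $\rho^G$ decays faster than any power of $r$.

Next, $|W-W\circ\bT|\le X_0+X_{n+1-G}$, so the $p$ integrals $\int W\,d\mu_i^q$ differ from one another by $O(t_r)$. Their mean is $F_{n+1-G}$, which is $F_n+O(Gt_r)$ by (\ref{rec}), and $Gt_r\to0$. Finally, (\ref{tail}) gives $\EE^*Y=t_r(\EE\zeta^R+O(e^{-\gamma K})+o(1))$.

We insert these estimates in (\ref{rec}), and let $r\to0$ and then $K\to\infty$. Uniformly in $n\ge G$, we find
$$
F_{n+1}=\big(1-t_r\Psi(\zeta)\big)F_n+o(t_r),\qquad\Psi(\zeta)=(1-\zeta)\EE\zeta^R=\lambda_1-\sum_{N\ge1}(\lambda_N-\lambda_{N+1})\zeta^N.
$$
Since $F_G=1+O(Gt_r)$, iteration gives $F_n\to e^{-\tau^*\Psi(\zeta)}$ whenever $nt_{r_n}\to\tau^*\in(0,\infty)$.

As $\Psi(\zeta)\to0$ when $\zeta\to1$, this limit is the generating function of a probability law, for every $\tau^*>0$. Dividing its coefficient of $\zeta^N$ by $\tau^*$ and letting $\tau^*\to0$ shows that $\lambda_N\ge\lambda_{N+1}$. Because $\sum\lambda_N=1$, it follows that $\theta>0$, that $\pi$ is a probability distribution, and that $\Psi(\zeta)=\theta(1-\sum\pi_N\zeta^N)$. This is the compound Poisson law. The events $\{\mathcal M_n\le u_n\}$ and $\{\mathcal N_n=0\}$ agree up to a null set, so $\zeta=0$ gives the law of the maximum.

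For the last statement we use (\ref{atoms}) and $|(T^k)'(c_j)|=w_j/w_{j+k}$. On the event $\xi=c_j$ put $t=Uw_j^\alpha$, so that $R=\#\{i>j:w_i^\alpha\ge t\}$. Then
$$
\lambda_N\sum_iw_i^\alpha=\int_0^\infty\#\big\{j:\ w_j^\alpha\ge t\ \text{ and }\ \#\{i>j:w_i^\alpha\ge t\}=N-1\big\}\,dt.
$$
The integrand is $1$ if the finite set $\{j:w_j^\alpha\ge t\}$ has at least $N$ elements, and $0$ otherwise. The integral therefore equals $(w_N^*)^\alpha$. This proves (\ref{new}) and (\ref{cluster}). \hfill$\square$

\medskip
By Theorem~\ref{thC}, the levels corresponding to $\tau=e^{-y}$ are
\begin{equation}\label{levels}
u_n=\frac{y+\log(\kappa n)}{\alpha}\quad(q\beta\ne1),\qquad\qquad u_n=\frac{y+\log(\kappa n/\alpha)+\log\log n}{\alpha}\quad(q\beta=1).
\end{equation}
The inverse of the Gumbel scale parameter is thus $\alpha=(q-1)D_q$, as predicted in \cite{FV,CFMVY}.

\section{Explicit Computations}

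\subsection{The logistic family}

Let $T_s(x)=sx(1-x)$ with $1<s\le4$, and call $s$ \emph{chaotic} if $T_s$ has no attracting periodic orbit. We take $q=2$. Since $\ell=2$, we are exactly in the borderline regime $q\beta=1$. We write $\Lambda=\int\log|T_s'|\,d\mu$. For a Collet--Eckmann parameter, $\Lambda$ is positive and equals the metric entropy of $\mu$ \cite{Led,NS}.

\begin{corollary}\label{cor}
For Lebesgue almost every chaotic $s$,
$$
\mathcal C_2(r)\sim\kappa\,r\log\frac1r,\qquad\kappa=\frac{2h_c^2}{s}\sum_jw_j,\qquad\theta=\frac{\max_jw_j}{\sum_jw_j},
$$
and for every real $y$,
$$
\PP\big(\mathcal M_n\le\log n+\log\log n+\log\kappa+y\big)\to1-\frac1p+\frac1p\exp(-p\theta e^{-y}).
$$
The entropy is given by the cluster size distribution:
\begin{equation}\label{entropy}
\Lambda=-\lim_{N\to\infty}\frac1N\log\sum_{i\ge N}\pi_i.
\end{equation}
Moreover, for every $\eps>0$ there is a set of parameters of positive measure on which $|\theta-3/4|<\eps$, whereas $1-e^{-\Lambda}\le1/2$.
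\end{corollary}

\emph{Proof.} Avila and Moreira proved that almost every chaotic parameter is Collet--Eckmann \cite{AM1}, and that for almost every such parameter $j^{-1}\log|(T_s^j)'(c_1)|\to\Lambda$ \cite{AM2}. Only countably many parameters have a finite critical orbit. Since $|\phi'(c)|=\sqrt s$, we have $a=h_c/\sqrt s$ and $b(c_j)=2a^2w_j$. The first assertions now follow from Theorems~\ref{thC} and~\ref{thE} and from (\ref{levels}).

For $0<\eps<\Lambda$ we have $C_\eps^{-1}e^{-j(\Lambda+\eps)}\le w_j\le C_\eps e^{-j(\Lambda-\eps)}$. Decreasing rearrangement preserves these bounds, so (\ref{cluster}) gives (\ref{entropy}).

By Benedicks and Carleson \cite{BC}, there are $\rho_0<1$ and a set $\mathcal B$ of parameters, of positive measure in every left neighborhood of $4$, on which $w_j\le\rho_0^{j-1}$ for all $j\ge1$. On $\mathcal B$ we have $\max_jw_j=1$, and $w_j\to4^{1-j}$ as $s\to4$. By dominated convergence, $\theta\to3/4$ as $s\to4$ along the parameters of $\mathcal B$ with infinite critical orbit. On the other hand, $\Lambda$ is at most the topological entropy, which is at most $\log2$. \hfill$\square$

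\subsection{Further examples}

\begin{itemize}
\item For $T(x)=4x(1-x)$ we have $p=1$, and the critical orbit consists of $1$ and $0$. At both points $|(T^k)'|=4^k$, so (\ref{theta}) gives $\theta=1-2^{-q}$ and geometric cluster sizes. For $q=2$ the DEI is $3/4$, while $1-e^{-\Lambda}=1/2$. Here $h_c=2/\pi$ and both spikes have amplitude $1/\pi$. Thus $\kappa=4/\pi^2$, in agreement with the explicit density $1/(\pi\sqrt{x(1-x)})$. The cluster sizes decay at rate $\log4$, so this parameter is an exception to (\ref{entropy}).

\item For $q\ge3$ trajectories of almost every chaotic logistic map, $\mathcal C_q(r)\sim\kappa r^{q/2}$ with no logarithm. The DEI is $\max_jw_j^{q/2}/\sum_jw_j^{q/2}$, and the cluster sizes decay at rate $q\Lambda/2$.

\item For two trajectories and $\ell>2$, we get $D_2=2/\ell<1$, although $\mu$ is absolutely continuous. If the critical orbit is infinite, the DEI is $\max_jw_j^{D_2}/\sum_jw_j^{D_2}$.

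\item For two trajectories and $1<\ell<2$, the density is square integrable and
$$
\theta=\frac{\int h^2\,\big(1-\sup_{k\ge1}|(T^k)'|^{-1}\big)_+\,dx}{\int h^2\,dx}.
$$
For an expanding map the supremum would be attained at $k=1$, and this expression would reduce to (\ref{old}). The later iterates account for pairs that start to separate and are brought together again near the critical point.
\end{itemize}

\section{Discussion and conclusions}

For Collet--Eckmann maps, the scale parameter of the extreme value law gives the correlation dimension, as proposed in \cite{FV}. For a quadratic critical point the location parameter has an additional term $\log\log n$. When the attractor has several bands, the Gumbel law holds only for trajectories that start in phase.

The meaning of the DEI changes. Once $q\ge\ell/(\ell-1)$, the encounters concentrate on the critical orbit, and $\theta$ depends only on the derivatives along that orbit. The estimate $1-e^{-\Lambda}$ then fails, both as an approximation and as an upper bound, on a set of logistic parameters of positive measure. The link between clustering and entropy survives in the exact form (\ref{entropy}), which uses the tail of the cluster size distribution instead of its mean $1/\theta$.

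We have not estimated the speed of convergence. In the borderline regime the bounded part of the density contributes a term of order $r$ against $r\log(1/r)$, so we expect numerical estimates to converge only logarithmically. The excess of $\theta$ over $1-e^{-\Lambda}$ found here has the same sign as the one reported in \cite{FV} for the H\'enon map. Our proofs are one-dimensional, and whether the folds of that attractor play the role of the critical orbit remains open.

\end{document}
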